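\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rmk}[Thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\ba}{\bar a}
\newcommand{\bb}{\bar b}
\newcommand{\bp}{\bar p}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}

\title[Young wall construction at arbitrary level]
{Young wall construction of highest weight crystals of arbitrary level over the exceptional quantum affine algebras}
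\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We realize the crystal $B(\lambda)$ by reduced Young walls for every dominant integral weight $\lambda$ of positive level and every exceptional affine type. The columns come from the Kirillov--Reshetikhin crystal $B(0)\sqcup B(\theta)\sqcup\dots\sqcup B(l\theta)$. We determine its $0$-arrows, prove that it is perfect of level $l$, and compute its minimal vectors and its energy function. The formulas are the same in all seven types.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The crystal $B(\lambda)$ of Kashiwara \cite{Kas91} is a colored graph which records the character and the tensor product behavior of an integrable highest weight module. Over a quantum affine algebra, a \emph{perfect crystal} of level $l$ describes $B(\lambda)$ by paths for all $\lambda$ of level $l$ \cite{KMN1,KMN2}. Kang's \emph{Young walls} \cite{Kang03} turn these paths into arrangements of colored blocks, whose affine weight is found by counting.

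For the classical affine types, Kang and Lee \cite{KL06,KL09} constructed Young walls at every level. For the exceptional types, the known constructions have level $1$. Fan, Han, Kang and Shin \cite{FHKS} treated $D_4^{(3)}$ and $G_2^{(1)}$, Laurie \cite{Lau} treated $E_6^{(1)}$, $E_7^{(1)}$ and $E_8^{(1)}$, and Han, Jin, Kang and Laurie \cite{HJKL} treated $E_6^{(2)}$ and $F_4^{(1)}$.

The main obstacle at higher level is the supply of perfect crystals. Families of all levels are known for $G_2^{(1)}$ \cite{Ya98,MMO10} and $D_4^{(3)}$ \cite{KMOY}, and Han \cite{Han} recently computed their energy functions. Such families are also known for the minuscule nodes of $E_6^{(1)}$ and $E_7^{(1)}$ \cite{Hir}; see \cite{JaS} for a uniform model of those crystals. To our knowledge, no such family was known for $E_8^{(1)}$, $F_4^{(1)}$ or $E_6^{(2)}$. The natural candidate is the Kirillov--Reshetikhin crystal
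\[
B_l=B(0)\sqcup B(\theta)\sqcup\dots\sqcup B(l\theta),\qquad \theta=\delta-\alpha_0 .
\]
Benkart, Frenkel, Kang and Lee \cite{BFKL} described $B_1$ and proved that it is perfect in all types. For $l>1$, the crystal $B_l$ was studied in several classical types in \cite{SS,Kod,Kang17}. Jones and Schilling \cite{JS} determined it for $E_6^{(1)}$ and proposed a conjectural description for $E_7^{(1)}$.

In this paper we remove the restriction on the level. For each of the seven exceptional types and each dominant integral weight $\lambda$ of positive level, we construct a crystal $\Y(\lambda)$ of reduced Young walls and prove that
\[
\Y(\lambda)\cong B(\lambda)
\]
(Theorem \ref{thm:main}). Together with the work of Kang and Lee, this gives Young wall realizations at all levels in all affine types. The proof rests on three results about $B_l$: an explicit rule for the $0$-arrows (Theorem \ref{thm:zero}), perfectness (Theorem \ref{thm:perfect}), and a formula for the energy function (Theorem \ref{thm:energy}).

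Our starting point is the branching of $B_l$ to the nodes not adjacent to $0$. In every exceptional type, the components are labeled by five integers together with parameters that $\tf_0$ cannot change. The $A_2$-relations between $\tf_0$ and its neighbor then force the action on those five integers. The ground-state column has a simple geometric description: it is a segment in the direction $-\theta$, folded into the dominant chamber.

Several ingredients come from earlier work. Our rule for $\tf_0$ is modeled on that of Kashiwara, Misra, Okado and Yamada \cite{KMOY} for $D_4^{(3)}$; what is new is that it governs all the exceptional types. Determining $0$-arrows by branching is a strategy of \cite{SS,KMOY,JS}. For $D_4^{(3)}$ and $G_2^{(1)}$, the three results on $B_l$ recover those of \cite{KMOY,Ya98,MMO10} and the formula of \cite{Han} on highest weight vectors. Columns of thickness $l$ with split blocks go back to \cite{KL06}, and we define reduced walls through the affine energy function as in \cite{Kang17,FHKS}. Our walls differ from the level-$1$ walls in two respects, explained in Remark \ref{rmk:compare}.

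Section \ref{sec:prelim} collects the facts on perfect crystals that we quote. In Section \ref{sec:perfect}, we determine $B_l$ and prove that it is perfect. Section \ref{sec:walls} introduces Young columns and Young walls and computes the energy function. The realization of $B(\lambda)$ is proved in Section \ref{sec:main}.

\section{Perfect crystals of quantum affine algebras}\label{sec:prelim}

Throughout, $\g$ is an affine Lie algebra of type
\[
G_2^{(1)},\quad D_4^{(3)},\quad F_4^{(1)},\quad E_6^{(2)},\quad E_6^{(1)},\quad E_7^{(1)}\quad\text{or}\quad E_8^{(1)}.
\]
We call the first two types \emph{small} and the other five \emph{large}. We label the Dynkin diagram so that $1$ is the only neighbor of $0$, and $2$ is the only other neighbor of $1$. The bond between $0$ and $1$ is simple. Our notation is as follows.
\begin{itemize}
\item[\textendash] $I$: index set; $I_0=I\setminus\{0\}$ and $J=I\setminus\{0,1\}$.
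\item[\textendash] $\alpha_i$, $h_i$, $\Lambda_i$: simple roots, simple coroots, fundamental weights; $\alpha=\alpha_1$.
\item[\textendash] $\g_K$: the semisimple subalgebra attached to $K\subsetneq I$.
\item[\textendash] $W$: the Weyl group of $\g_{I_0}$; $w_J$: the longest element of the Weyl group of $\g_J$.
\item[\textendash] $\delta=\alpha_0+\theta$, $c=h_0+\theta^\vee$: null root, canonical central element.
\item[\textendash] $R=W\theta$: the roots of $\g_{I_0}$ of the same length as $\theta$.
\item[\textendash] $r_+=\max(r,0)$ for a number $r$.
\end{itemize}
Here $\theta$ is the highest root in the untwisted types and the highest short root in the twisted types. We have $\alpha\in R$ and $\theta(h_i)=\alpha_i(\theta^\vee)=\delta_{i1}$ for $i\in I_0$. Weights of $\g_{I_0}$ are regarded as weights of level $0$.

We use Kashiwara's convention for tensor products. Thus $\tf_i$ acts on the left factor of $x\otimes y$ if and only if $\vp_i(x)>\ep_i(y)$, and $\te_i$ does so if and only if $\vp_i(x)\ge\ep_i(y)$. Put $\ep(x)=\sum_{i\in I}\ep_i(x)\Lambda_i$ and $\vp(x)=\sum_{i\in I}\vp_i(x)\Lambda_i$. Weights of $U_q'(\g)$-crystals are taken modulo $\delta$.

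A finite $U_q'(\g)$-crystal is \emph{regular} if, for each $K\subsetneq I$, its restriction to $K$ is the crystal of a finite dimensional $U_q(\g_K)$-module. A crystal coming from a crystal pseudobase of a finite dimensional $U_q'(\g)$-module is regular.

\begin{defn}[{\cite[Definition 1.1.1]{KMN2}}]\label{def:perfect}
A crystal $B$ is \emph{perfect of level $l$} if the following hold.
\begin{enumerate}
\item $B$ comes from a crystal pseudobase of a finite dimensional $U_q'(\g)$-module.
\item $B\otimes B$ is connected.
\item Some weight $\lambda_0$ occurs exactly once in $B$, and $\wt(B)\subset\lambda_0-\sum_{i\in I_0}\Z_{\ge0}\alpha_i$.
\item $\ep(x)(c)\ge l$ for all $x\in B$.
\item Both $\ep$ and $\vp$ map $\{x\mid\ep(x)(c)=l\}$ bijectively onto the set of dominant integral weights of level $l$.
\end{enumerate}
The vector $b_\lambda$ with $\vp(b_\lambda)=\lambda$ in (5) is called a \emph{minimal vector}.
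\end{defn}

An \emph{energy function} on $B$ is a map $H:B\otimes B\to\Z$ which is constant along $i$-arrows for $i\ne0$, decreases by $1$ when $\tf_0$ acts on the left factor, and increases by $1$ when $\tf_0$ acts on the right factor.

\begin{Thm}[{\cite[Section 4]{KMN1}}]\label{thm:path}
Let $B$ be perfect of level $l$. Then $B$ has an energy function, unique up to an additive constant.

Let $\lambda$ be dominant integral of level $l$, and suppose that $\ep(b_\lambda)=\lambda$. Then $B(\lambda)$ is isomorphic, as a $U_q'(\g)$-crystal, to
\[
\mathcal P(\lambda)=\{\cdots\otimes x_1\otimes x_0\mid x_j\in B,\ x_j=b_\lambda\text{ for }j\gg0\}.
\]
The highest weight vector corresponds to the ground-state path $\cdots\otimes b_\lambda\otimes b_\lambda$.
\end{Thm}

We also need the existence of the crystal that we are going to describe.

\begin{Thm}\label{thm:exist}
For $l\ge1$, the Kirillov--Reshetikhin module $W^{1,l}$ has a crystal pseudobase. The restriction of its crystal to $I_0$ is $\bigsqcup_{k=0}^lB(k\theta)$.
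\end{Thm}

The pseudobase is provided by \cite[Proposition 3.4.5]{KMN2}; see also \cite[Theorem 3.1]{BS}. For the decomposition, see \cite{Cha,Her}.

\section{Perfect crystals of exceptional types}\label{sec:perfect}

\subsection{The crystals $B(k\theta)$}

Give $R$ the partial order generated by $\beta<s_\gamma\beta$, where $\gamma$ is a positive root of $\g_{I_0}$ and $\beta(\gamma^\vee)<0$. This is the opposite of the Bruhat order. It is graded, and each relation $\beta<s_i\beta$ is a cover. The \emph{multiplicity} of a cover $\beta<s_\gamma\beta$ is $|\beta(\gamma^\vee)|$.

We realize $B(k\theta)$ by Lakshmibai--Seshadri paths \cite{Lit94,Lit95,Kas96}, parametrized by $[0,k]$. Its elements are the words
\[
x=\beta_1^{r_1}\cdots\beta_N^{r_N},\qquad \beta_1<\dots<\beta_N\text{ in }R,\quad r_j\in\mathbb Q_{>0},\quad r_1+\dots+r_N=k,
\]
subject to the following \emph{integrality condition}. For each $j<N$, there is a chain of covers from $\beta_j$ to $\beta_{j+1}$ all of whose multiplicities become integers when multiplied by $r_1+\dots+r_j$. Factors with exponent $0$ are ignored.

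We view $x$ as the path $x(\tau)$ which starts at $0$ and has velocity $\beta_j$ for a time $r_j$. Then $\wt x=x(k)$, and $-\ep_i(x)$ is the minimum of the function $x(\tau)(h_i)$. If $\vp_i(x)>0$, then $\tf_i$ applies $s_i$ to the velocity between the last time this function equals $-\ep_i(x)$ and the next time it equals $-\ep_i(x)+1$. The function is nondecreasing on that interval.

The involution $x^\vee=(-\beta_N)^{r_N}\cdots(-\beta_1)^{r_1}$ negates weights and interchanges $\te_i$ and $\tf_i$ for $i\in I_0$. We put
\[
B_l=\bigsqcup_{k=0}^lB(k\theta),\qquad u_k=\theta^k,\qquad \emptyset=u_0 .
\]

The \emph{grade} of $\beta\in R$ is $\beta(\theta^\vee)$, which is the coefficient of $\alpha$ in $\beta$. It lies between $-2$ and $2$, and only $\pm\theta$ have grade $\pm2$.

\begin{Lem}\label{lem:roots}
\begin{enumerate}
\item Every cover in $R$ has the form $\beta<s_i\beta$ or $-\alpha_i<\alpha_j$. In the second case, the multiplicity is $2$ if $i=j$; otherwise it is $1$ and the nodes $i,j$ are adjacent.
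\item Let $K\subset I_0$. Two $K$-dominant elements of $R$ are equal if they have the same coefficients outside $K$ and these are not all zero.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) For a root $\gamma$, let $|\gamma|$ be the height of $\gamma^\vee$ in the untwisted types and the height of $\gamma$ in the twisted types. If $\beta<s_\gamma\beta$ and $\beta\ne-\gamma$, then $|s_\gamma\beta|=|\beta|+|\gamma|$. Taking $\gamma$ simple shows that a rank function on $R$ is given by $|\beta|$ on positive roots and by $|\beta|+1$ on negative roots. Hence a cover between roots of the same sign has $|\gamma|=1$, and any other cover is $-\alpha_i<\alpha_j$. In the latter case $\alpha_i+\alpha_j$ is the multiplicity times $\gamma$, which gives the remaining assertion.

(2) Let $\beta\ne\gamma$ be two such roots. Their components orthogonal to the span of the $\alpha_i$ $(i\in K)$ are equal and nonzero, and their components in that span are dominant. So $(\beta,\gamma)>0$ and $\beta-\gamma$ is a root of $\g_K$, which we may assume to be positive. Since $\beta$ and $\gamma$ have equal length, $(\gamma,\beta-\gamma)<0$. This contradicts the $K$-dominance of $\gamma$.
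\end{proof}

Taking $K=J$, we see that $-\alpha$ is the largest element of grade $-1$, that $\alpha$ and $\theta-\alpha$ are the smallest and largest elements of grade $1$, and that
\begin{equation}\label{eq:wJ}
w_J\alpha=\theta-\alpha .
\end{equation}

We next list the $J$-highest vectors, that is, the paths with $x(\tau)(h_j)\ge0$ for all $\tau$ and all $j\in J$.

In types $E_6^{(1)}$, $E_7^{(1)}$, $E_8^{(1)}$, $F_4^{(1)}$, $E_6^{(2)}$, the algebra $\g_J$ has type $A_5$, $D_6$, $E_7$, $C_3$, $B_3$, respectively. Let $\sigma$ be its highest root in the first four cases and its highest short root in the last. In each case $\alpha_2,\sigma\in R$, the coefficient of $\alpha_2$ in $\sigma$ is $1$, and $\sigma(h_2)=0$. Put $\zeta=\theta-\alpha-\alpha_2$ and $\sigma'=\zeta-\alpha$. For a tuple of nonnegative integers
\[
X=(a,b,z,\bb,\ba\,;g_1,g_2),
\]
we define
\begin{equation}\label{eq:large}
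\begin{gathered}
x_X=(-\theta)^{\ba}\,(-\alpha)^{\bb+r_0+r_1+g_2}\,\sigma^{r_2}\,\alpha^{r_0}\,(\alpha+\sigma)^{r_1}\,\zeta^{g_2}\,(\theta-\alpha)^b\,\theta^a,\\
r_0=\tfrac12(z-g_1)_+,\qquad r_1=\min(z,g_1),\qquad r_2=(g_1-z)_+ .
\end{gathered}
\end{equation}

In the small types we require $g_2=0$. We also require $g_1\in\{0,1,2\}$ for $G_2^{(1)}$ and $g_1=0$ for $D_4^{(3)}$. We put $\sigma=\alpha_2$, $\sigma'=0$ and
\begin{equation}\label{eq:small}
x_X=(-\theta)^{\ba}\,(-\alpha)^{\bb+r_0+g_1/3}\,\alpha^{r_0}\,(\theta-\alpha)^{b+g_1/3}\,\theta^a,\qquad 2r_0=z+g_1/3 .
\end{equation}

\begin{Prop}\label{prop:core}
The map $X\mapsto x_X$ is a bijection from the set of tuples with
\begin{equation}\label{eq:k}
a+b+z+\bb+\ba+g_1+2g_2=k
\end{equation}
onto the set of $J$-highest vectors of $B(k\theta)$. We have
\begin{equation}\label{eq:wt}
\wt x_X=(a-\ba)\theta+b(\theta-\alpha)-\bb\alpha+g_1\sigma+g_2\sigma' .
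\end{equation}
The restriction of this weight to $\g_J$ and the triple $(b+\bb,g_1,g_2)$ determine each other.
\end{Prop}

\begin{proof}
Suppose first that the type is large. Put $J'=J\setminus\{2\}$, and call the pair of coefficients of $\alpha_1,\alpha_2$ in a root its \emph{shape}. Let $S$ be the set of the following eight $J'$-dominant elements of $R$.
\begin{equation}\label{eq:table}
\begin{array}{c|cccccccc}
\beta&-\theta&-\alpha&\sigma&\alpha&\alpha+\sigma&\zeta&\theta-\alpha&\theta\\ \hline
\text{shape}&(-2,-3)&(-1,0)&(0,1)&(1,0)&(1,1)&(1,2)&(1,3)&(2,3)\\
\beta(h_1)&-1&-2&-1&2&1&0&-1&1\\
\beta(h_2)&0&1&0&-1&-1&-1&1&0
\end{array}
\end{equation}
They increase from left to right, except that $\sigma$ and $\alpha$ are incomparable. Here $-\alpha<\alpha_2\le\sigma$, and $\alpha+\sigma<\zeta$ because a chain of simple reflections descending from $\theta$ must begin with $\theta,\theta-\alpha,\zeta$. The only elements of $R$ above $\zeta$ are $\theta-\alpha$ and $\theta$.

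Let $x$ be $J$-highest. We claim that all its directions lie in $S$. Suppose that $\beta$ is the first one which does not. The $J$-dominant elements $\pm\theta,-\alpha,\sigma,\theta-\alpha$ of $R$ all lie in $S$, so $\beta$ is preceded by a direction other than $-\theta$. Hence $\beta>-\alpha$, and $\beta$ has grade $0$ or $1$. If the grade is $0$, then $\beta\ge\alpha_2$ by Lemma \ref{lem:roots}(1), and $\beta(h_1)\ge-1$ forces the shape $(0,1)$. If the grade is $1$, then $\alpha\le\beta\le\theta-\alpha$. In both cases $\beta$ has the shape of an element of $S$. By Lemma \ref{lem:roots}(2), $\beta(h_j)<0$ for some $j\in J'$.

Some earlier direction must then be positive on $h_j$, and it can only be $\sigma$, $\alpha+\sigma$ or $\zeta$. It is not $\zeta$, since $\beta\notin S$. Thus $\beta>\sigma$ and $\sigma(h_j)>0$. Now $\beta-\sigma$ is a sum of simple roots containing $\alpha$ at most once, so $\beta(\sigma^\vee)\ge1$. Therefore $(s_j\beta)(\sigma^\vee)\ge2$, which forces $s_j\beta=\sigma$. This contradicts $s_j\beta>\beta>\sigma$ and proves the claim.

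By Lemma \ref{lem:roots}(1), a cover which changes the shape has multiplicity $1$, unless it is $-\alpha_i<\alpha_i$ with $i\in\{1,2\}$. A chain contains at most one cover of the latter kind. So for an increasing word in $S$, the integrality condition says that the direction changes at integer times, except that a change from $-\alpha$ to $\alpha$ may occur at any time in $\frac12\Z$.

Name the exponents as in \eqref{eq:large}, but call the exponent of $-\alpha$ simply $r$. The conditions for a path are that $r_0r_2=0$, that $2r_0,\,r+r_0\in\Z$, and that the other exponents are integers. By the last row of \eqref{eq:table}, the path is $J$-highest if and only if $r\ge r_0+r_1+g_2$. The bijection follows by setting
\[
\bb=r-r_0-r_1-g_2,\qquad z=2r_0+r_1,\qquad g_1=r_1+r_2 .
\]
Formulas \eqref{eq:k} and \eqref{eq:wt} are read off from \eqref{eq:large}. Both $\theta-\alpha$ and $-\alpha$ restrict to the fundamental weight of $\g_J$ at the node $2$, and $(\wt x_X)(h_2)=b+\bb$. It remains to note that $\sigma$ and $\sigma'$ are linearly independent elements of the root lattice of $\g_J$. Indeed, their shapes are $(0,1)$ and $(0,2)$, while $(\sigma',\sigma')=2(\sigma,\sigma)$.

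Now suppose that the type is small. Then $R$ is the chain
\[
-\theta<\alpha-\theta<-\alpha<\alpha<\theta-\alpha<\theta
\]
with multiplicities $1,d,2,d,1$, where $d=3$ for $G_2^{(1)}$ and $d=1$ for $D_4^{(3)}$. The values on $h_2$ are $0,-d,d,-d,d,0$. So the $J$-highest paths are the words $(-\theta)^{\ba}(-\alpha)^r\alpha^{r_0}(\theta-\alpha)^{r'}\theta^a$ with $r\ge r_0$ and with $\ba$, $a$, $2r$, $dr'$, $r+r_0+r'\in\Z$. The last three conditions say that $r'$, $2r_0$ and $r-r_0$ lie in the same coset of $\Z$ in $\frac1d\Z$. This gives \eqref{eq:small}. Formula \eqref{eq:wt} follows from $\theta-2\alpha=d\alpha_2$. Finally, $(\wt x_X)(h_2)=d(b+\bb)+2g_1$ determines $b+\bb$ and $g_1$.
\end{proof}

The \emph{core} of $x\in B_l$ is the tuple $X$ such that $x_X$ is the highest vector of the $J$-component of $x$. We attach to it the further coordinate $v=l-k$. The symbol $[a\to b]$ denotes the move which subtracts $1$ from $a$ and adds $1$ to $b$, and likewise for other pairs among $a,b,z,\bb,\ba,v$. Put
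\[
X^\vee=(\ba,\bb,z,b,a\,;g_1,g_2),\qquad p(X)=a+(z-b)_+,\qquad \bp(X)=\ba+(z-\bb)_+ .
\]
When $p(X)>0$, define $FX$ by applying $[z\to\bb]$ if $z>b$, and $[a\to b]$ if $z\le b$. When $\bp(X)>0$, put $EX=(F(X^\vee))^\vee$.

\begin{Lem}\label{lem:F}
\begin{enumerate}
\item If $x$ has core $X$, then $x^\vee$ has core $X^\vee$.
\item We have $\vp_1(x_X)=p(X)$. If this is positive, then $\tf_1x_X=x_{FX}$.
\item The $J$-lowest vector with core $X$ has $\ep_1=\bp(X)$. If this is positive, then $\te_1$ sends it to the $J$-lowest vector with core $EX$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) By \eqref{eq:wJ}, the map $-w_J$ fixes the restriction of $\alpha$ to $\g_J$. Hence it fixes $\alpha_2$ and $\sigma'$, and it clearly fixes $\sigma$. So the $J$-components of $x$ and $x^\vee$ have the same highest weight over $\g_J$, and therefore the same $b+\bb$, $g_1$ and $g_2$.

The total time $T_e$ that a path spends in directions of grade $e$ is constant on $J$-components, and $\vee$ exchanges $T_e$ with $T_{-e}$. We have $a=T_2$, $\ba=T_{-2}$ and $b-\bb=T_1-T_{-1}$. This identifies every coordinate of the core of $x^\vee$ except $z$, which is then given by \eqref{eq:k}.

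(2) In the large types, the function $x_X(\tau)(h_1)$ first decreases, then rises by $z$, stays constant, falls by $b$, and rises by $a$. This gives $\vp_1$. If $z\le b$, then $\tf_1$ replaces one $\theta$ by $\theta-\alpha$. If $z>b$, it replaces $\alpha^{1/2}$ by $(-\alpha)^{1/2}$ when $r_0>0$, and one $\alpha+\sigma$ by $\sigma$ when $r_0=0$. Both replacements are the move $[z\to\bb]$. The small types are the same, with $z$ and $b$ both increased by $g_1/3$.

Part (3) follows from (1) and (2).
\end{proof}

\subsection{The $0$-arrows}

For a core $X$, set
\begin{equation}\label{eq:st}
m=\min(b,z,\bb),\qquad s=\ba+\bb-a-m,\qquad t=a+b-\ba-m .
\end{equation}
Then $s+t\ge0$, and $\vee$ exchanges $s$ and $t$. We also put
\[
w=t-s=(\wt x_X)(\theta^\vee)=-(\wt x_X)(h_0).
\]
Define $fX$ by the following five rules, exactly one of which applies.
\begin{equation}\label{eq:rule}
\begin{array}{c|l|c}
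\text{rule}&\text{condition}&\text{move}\\ \hline
1&s\le0&[v\to a]\\
2&s>0,\ t\ge0,\ \bb\le b,\ \bb\le z&[\ba\to z]\\
3&s>0,\ t\ge0,\ z\le b,\ z<\bb&[\bb\to b]\\
4&s>0,\ t\ge0,\ b<z,\ b<\bb&[z\to a]\\
5&t<0&[\ba\to v]
\end{array}
\end{equation}
In rule 1 we set $fX=0$ if $v=0$. In the other rules, the coordinate being decreased is automatically positive.

\begin{Lem}\label{lem:rule}
An arrow $X\to X'=fX$ preserves $b+\bb$, $g_1$, $g_2$ and changes $(s,t)$ to $(s-1,t+1)$. If it is given by rule $i$, then $(X')^\vee\to X^\vee$ is an arrow given by rule $6-i$. The arrows form disjoint strings, and the numbers of arrows before and after $X$ in its string are
\[
v+t_++(-s)_+\qquad\text{and}\qquad v+s_++(-t)_+ .
\]
\end{Lem}

\begin{proof}
Each move preserves $m$, which gives the first assertion. After rule 1 we have $s<0$, and after rule 5 we have $t\le0$. After rules 2, 3 and 4 we have $s\ge0$ and $t>0$, together with, respectively,
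\[
\bb<z,\ \bb<b;\qquad z\le\bb,\ z<b;\qquad b\le\bb,\ b\le z .
\]
For rule 2 we used $b-\bb=s+t>0$. These conditions are dual to those of rules 4, 3 and 2, which proves the second assertion. In particular, no two arrows have the same head. The number $v+s_++(-t)_+$ drops by $1$ along each arrow and vanishes exactly when $fX=0$. The other count follows by duality.
\end{proof}

\begin{Thm}\label{thm:zero}
The $I_0$-crystal $B_l$ has exactly one extension to a regular $U_q'(\g)$-crystal with weights of level $0$, namely the crystal of $W^{1,l}$. For $j_1,\dots,j_N\in J$, it satisfies
\[
\tf_0(\tf_{j_1}\cdots\tf_{j_N}x_X)=\tf_{j_1}\cdots\tf_{j_N}x_{fX},
\]
where the right side is $0$ if $fX=0$. If $x\in B(k\theta)$ has core $X$, then
\begin{equation}\label{eq:eps0}
\ep_0(x)=l-k+t_++(-s)_+,\qquad \vp_0(x)=l-k+s_++(-t)_+ .
\end{equation}
\end{Thm}

The proof uses the following form of the local relations in type $A_2$ (cf.\ \cite{Ste}).

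\begin{Lem}\label{lem:A2}
Let $y_0\to\dots\to y_L$ be a full $0$-string in a regular crystal. There is an integer $\kappa\in[0,L]$ such that $\vp_1(y_j)=\vp_1(y_0)+(j-\kappa)_+$ for all $j$, and such that the following hold whenever $\tf_1y_j\ne0$.
\begin{enumerate}
\item The $0$-string through $\tf_1y_j$ has length $L+1$ if $j\le\kappa$, and $L-1$ if $j>\kappa$.
\item $\vp_0(\tf_1y_j)\ge\vp_0(y_j)$.
\item If $j<L$ and $j\ne\kappa$, then $\tf_0\tf_1y_j=\tf_1y_{j+1}$.
\end{enumerate}
\end{Lem}

\begin{proof}
Realize the $\{0,1\}$-component by semistandard tableaux with at most two rows, where $\tf_0$ changes $1$ to $2$ and $\tf_1$ changes $2$ to $3$. The rows of $y_j$ are $1^{e+L-j}\,2^j\,3^{e'}$ and $2^e\,3^\kappa$, where $e,e',\kappa$ do not depend on $j$ and $\kappa\le L$. By the signature rule, $\vp_1(y_j)=e+(j-\kappa)_+$, and $\tf_1$ acts in the first row if $j>\kappa$ and in the second row otherwise. All the assertions follow.
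\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
An extension exists by Theorem \ref{thm:exist}. Consider any extension. Since $0$ is not adjacent to $J$, the operator $\tf_0$ either kills a $J$-component or maps it isomorphically onto a $J$-component. So $\te_0,\tf_0,\ep_0,\vp_0$ are defined on cores, and $\tf_0$ preserves $(b+\bb,g_1,g_2)$ by Proposition \ref{prop:core}. By Lemma \ref{lem:rule}, it suffices to show that $\tf_0=f$ on cores.

Fix $g_1,g_2$, and put $M=l-g_1-2g_2$. The corresponding cores form the set
\[
\X=\{(a,b,z,\bb,\ba,v)\in\Z_{\ge0}^6\mid a+b+z+\bb+\ba+v=M\}.
\]
Let $\X_r$ be the subset on which $b+\bb=r$. We prove that $\tf_0=f$ on $\X_r$ by induction on $r$, for all extensions at once. The operator $x\mapsto(\te_0x^\vee)^\vee$ is the $\tf_0$ of another regular extension. Hence any statement proved for all extensions implies its dual under $\vee$.

Let $L(X)=\ep_0(X)+\vp_0(X)$ be the length of the $0$-string through $X$. Let $\hat L(X)=2v+|s|+|t|$ be the length of its $f$-string. Lemmas \ref{lem:F} and \ref{lem:A2} give the following, wherever $F$ and $E$ are defined.
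\begin{enumerate}
\item[(A)] Along a $0$-string, $p$ is first constant and then increases by $1$ at each step. The function $\bp$ never increases.
\item[(B)] $L(FX)=L(X)-1$ if $X$ is the head of a $0$-arrow along which $p$ increases. Otherwise $L(FX)=L(X)+1$.
\item[(C)] If $\tf_0X=X'$ and $L(FX)=L(FX')$, then $\tf_0FX=FX'$.
\item[(D)] $\vp_0(FX)\ge\vp_0(X)$ and $\vp_0(X)\ge\vp_0(EX)$.
\end{enumerate}

The maps $F$ and $E$ preserve $v$ and send $\X_r$ to $\X_{r+1}$. From \eqref{eq:st} we get
\begin{equation}\label{eq:Fst}
F:(s,t)\longmapsto
\begin{cases}(s,t-1)&\text{if }\bb<b<z,\\ (s+1,t)&\text{otherwise.}\end{cases}
\end{equation}
Both maps are injective. Their inverses are
\begin{equation}\label{eq:inv}
F^{-1}=\begin{cases}[b\to a]&\text{if }b>z,\\ [\bb\to z]&\text{if }b\le z,\ \bb>0,\end{cases}
\qquad
E^{-1}=\begin{cases}[\bb\to\ba]&\text{if }\bb>z,\\ [b\to z]&\text{if }\bb\le z,\ b>0,\end{cases}
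\end{equation}
and are undefined in the remaining cases. We shall use several times that a permutation of a finite set which never decreases a function must preserve it.

\smallskip
\emph{Step 1: the case $r=0$.} On $\X_0$ we have $t=-s=a-\ba=p-\bp=w/2$. The $0$-string starting at the core with $\ba=M$ has length $2M$ and ends at the core with $a=M$. Along it, $p$ goes from $0$ to $M$. By (A), we have $p=w/2$, and hence $\bp=0$, on its second half. So the string contains all the cores $(a,0,0,0,0,v)$, and these satisfy $\vp_0=v$.

Any other $X\in\X$ has $EX$ or $F^{-1}X$ defined. Indeed, if neither is defined, then $\ba=0$, $z\le\bb$, $\bb=0$ and $b\le z$. Both $E$ and $F^{-1}$ increase $w$. So (D) and descending induction on $w$ give $\vp_0\ge v$ on $\X$. Dually, $\ep_0\ge v$. Since $\ep_0-\vp_0=w$, we obtain $L\ge2v+|w|$, and thus $L\ge\hat L$ on $\X_0$.

Along a string of either kind, $w$ runs in steps of $2$ from minus its length to its length. The multiset of string lengths is therefore determined by the distribution of $w$ on $\X_0$. Hence $L$ and $\hat L$ have the same sum over $\X_0$, and $L=\hat L$ there.

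Now fix $w\ge0$ and $v>0$. Both $\tf_0$ and $f$ map the cores of $\X_0$ with these values bijectively onto those with values $w+2$ and $v-1$. The map $f$ preserves $\bp$, and $\tf_0$ does not increase it. So the permutation $f^{-1}\tf_0$ preserves $\bp$. A core in $\X_0$ is determined by $w,v,\bp$, and hence $\tf_0=f$ when $w\ge0$. Since $w$ is even on $\X_0$, the remaining arrows are dual to these.

\smallskip
\emph{Step 2: string lengths.} Let $r\ge1$, and assume that $\tf_0=f$ on $\X_{r-1}$. We show that $L=\hat L$ on $\X_r$. By \eqref{eq:inv}, each element of $\X_r$ is of the form $FX$ or $EX$, and by duality it is enough to treat $FX$.

The $f$-arrows which increase $p$ are those of rule 1, and those of rule 2 with $z\ge b$ at the tail. By Lemma \ref{lem:rule}, $X$ is the head of such an arrow if and only if
\[
s<0,\qquad\text{or}\qquad s\ge0,\ t>0,\ \bb<b<z .
\]
As $s+t\ge0$, this condition means $t>0$ when $\bb<b<z$, and $s<0$ otherwise. By \eqref{eq:Fst}, we have $\hat L(FX)=\hat L(X)-1$ when it holds and $\hat L(FX)=\hat L(X)+1$ when it fails. Now (B) gives $L(FX)=\hat L(FX)$.

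In particular, the $0$-arrows and the $f$-arrows in $\X_r$ have the same set of tails and the same set of heads.

\smallskip
\emph{Step 3: inherited arrows.} Call an $f$-arrow in $\X_r$ \emph{inherited} if it is the image under $F$ or $E$ of an $f$-arrow in $\X_{r-1}$. By Step 2, (C) and its dual, every inherited arrow is a $0$-arrow. Using \eqref{eq:Fst} and \eqref{eq:inv}, we check that the following arrows $X\to X'$ are inherited. All coordinates refer to the tail $X$.
\begin{itemize}
\item[\textendash] \emph{Rule 1.} The move does not affect $b,z,\bb$. If $F^{-1}X$ is defined, it has $s\le0$, and $F^{-1}$ acts by the same move on $X$ and $X'$. Otherwise $\bb=0<b\le z$. Then $E^{-1}$ acts on both by $[b\to z]$ and preserves $s$.
\item[\textendash] \emph{Rule 4 with $s\ge2$.} Here $\bb-b=s+t\ge2$. The map $F^{-1}$ acts on both ends by $[\bb\to z]$. The core $F^{-1}X$ has parameters $(s-1,t)$ and falls under rule 4.
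\item[\textendash] \emph{Rule 4 with $s=1$ and $\bb>z$.} Here $t=\bb-b-1\ge1$. The map $E^{-1}$ acts on both ends by $[\bb\to\ba]$. The core $E^{-1}X$ has parameters $(1,t-1)$ and falls under rule 4.
\item[\textendash] \emph{Rule 3 with $s\ge2$ and $b>z$.} The map $F^{-1}$ acts on both ends by $[b\to a]$. The core $F^{-1}X$ has parameters $(s-1,t)$ and falls under rule 3.
\item[\textendash] \emph{Rule 3 with $s\ge2$ and $b=z$.} Here $\bb-b\ge2$. The core $F^{-1}X=(a,b,z+1,\bb-1,\ba,v)$ has parameters $(s-1,t)$ and falls under rule 4. Its image under $f$ is $(a+1,b,z,\bb-1,\ba,v)=F^{-1}X'$.
\end{itemize}
The duals of these arrows are inherited as well. They include all arrows of rule 5, and all arrows of rule 3 with $t\ge1$. So every $f$-arrow which is not inherited belongs to one of three disjoint families:
\begin{enumerate}
\item[(I)] arrows of rule 4 with $s=1$ and $b<\bb\le z$;
\item[(II)] arrows of rule 3 with $(s,t)=(1,0)$, that is, with $b=z=\bb-1$ and $a=\ba$;
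\item[(III)] the duals of the arrows in (I).
\end{enumerate}

\smallskip
\emph{Step 4: the remaining arrows.} By Steps 2 and 3, the map $\pi=f^{-1}\tf_0$ permutes the tails of the arrows in these families. It preserves $w$ and $L$.

At a tail in (I), we have $a-\ba=\bb-b-1$, so $p-\bp=2(\bb-b)-1>0$. The arrow preserves $p$ and does not increase $\bp$. Thus $p-\bp$ is positive at both ends of an arrow in (I), and negative at both ends of an arrow in (III). It vanishes at both ends of an arrow in (II). By (A), $\tf_0$ never decreases $p-\bp$. So $\pi$ never decreases the sign of $p-\bp$, and therefore preserves each family.

In (II), the number $r$ determines $b,z,\bb$, and $L=2v+1$ determines $v$ and then $a=\ba$. Hence $\pi$ is the identity on (II).

In (I), we have $w=\bb-b-2$ and $L=2v+\bb-b$. So $r,w,L$ determine $b$, $\bb$, $v$, $a-\ba$ and $a+z+\ba$. Together with $p=a+z-b$, they determine the core. By (A), $\pi$ never decreases $p$ on (I), so it preserves $p$ and is the identity there. Family (III) follows by duality, and the induction is complete.
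\end{proof}

\subsection{Minimal vectors and perfectness}

For $x\in B(k\theta)$, let $\bar\ep(x)$ and $\bar\vp(x)$ be the dominant weights of $\g_{I_0}$ with coordinates $\ep_i(x)$ and $\vp_i(x)$, $i\in I_0$. We write $V(\mu)$ and $V_J(\mu)$ for the irreducible modules of highest weight $\mu$ over $\g_{I_0}$ and $\g_J$.

Let $\mu$ be a dominant integral weight of $\g_{I_0}$, and let $k=\mu(\theta^\vee)$. We fold the segment from $\mu$ to $s_\theta\mu$ into the dominant chamber by setting
\begin{equation}\label{eq:fold}
x^\mu(\tau)=\operatorname{dom}(\mu-\tau\theta)-\mu\qquad(0\le\tau\le k),
\end{equation}
where $\operatorname{dom}$ denotes the dominant $W$-conjugate.

\begin{Lem}\label{lem:min}
\begin{enumerate}
\item Every $x\in B(k\theta)$ satisfies $(\bar\ep(x)+\bar\vp(x))(\theta^\vee)\ge2k$.
\item The vectors of $B(k\theta)$ with $\bar\ep(x)(\theta^\vee)=\bar\vp(x)(\theta^\vee)=k$ are exactly the paths $x^\mu$ with $\mu(\theta^\vee)=k$. Moreover, $\bar\ep(x^\mu)=\bar\vp(x^\mu)=\mu$.
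\item The core of $x^\mu$ satisfies $s=t=0$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) By the tensor product rule, the number of $x\in B(k\theta)$ with $\wt x=\nu-\mu$ and $\ep_i(x)\le\mu(h_i)$ for all $i\in I_0$ is
\begin{equation}\label{eq:mult}
[V(\mu)\otimes V(k\theta):V(\nu)]=[V(\mu)^*\otimes V(\nu):V(k\theta)].
\end{equation}
This is positive for $\mu=\bar\ep(x)$ and $\nu=\bar\vp(x)$. The largest eigenvalue of $\theta^\vee$ on $V(\mu)^*\otimes V(\nu)$ is $(\mu+\nu)(\theta^\vee)$, so it is at least $2k$.

(2) We first check that $x^\mu\in B(k\theta)$. Suppose that it changes direction at time $\tau$, and put $\gamma=\mu+x^\mu(\tau)$. If $\beta$ is the incoming direction, then $\gamma-\tau\beta\in W\mu$. The outgoing direction is reached from $\beta$ by successive covers $\beta'<s_i\beta'$ with $\gamma(h_i)=0$. At each of them $\gamma-\tau\beta'\in W\mu$, and hence $\tau\beta'(h_i)\in\Z$. This is the integrality condition.

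The path $x^\mu$ has weight $0$, and $\mu+x^\mu(\tau)$ is always dominant. So $\ep_i(x^\mu)=\vp_i(x^\mu)\le\mu(h_i)$ for $i\in I_0$, and (1) forces equality.

Conversely, let $\mu(\theta^\vee)=\nu(\theta^\vee)=k$. It suffices to show that \eqref{eq:mult} is at most $1$ and vanishes unless $\mu=\nu$. The top eigenspace of $\theta^\vee$ in $V(\nu)$ is $V_J(\nu)$. Since $s_\theta$ fixes $h_j$ for $j\in J$, the bottom eigenspace in $V(\mu)$ has the same $\g_J$-character as the top one. So the $2k$-eigenspace in $V(\mu)^*\otimes V(\nu)$ is $V_J(\mu)^*\otimes V_J(\nu)$. A highest weight vector of weight $k\theta$ is a $\g_J$-invariant in this space. By Schur's lemma there is at most one up to scalars, and there is none unless $\mu$ and $\nu$ agree on all $h_j$ with $j\in J$. In that case $\mu=\nu$, because they also agree on $\theta^\vee$.

(3) By (2) we have $(x^\mu)^\vee=x^\mu$. So its core $X$ has $a=\ba$ and $b=\bb$, and $s=t=b-m$. We must show that $b\le z$.

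Put $\xi=\theta^\vee-2h_1$. It lies in the span of the $h_j$ $(j\in J)$ and is $J$-dominant, and $w_J\xi=-\xi$ by \eqref{eq:wJ}. Thus its eigenvalues on $V_J(\mu)$ lie between $-\mu(\xi)$ and $\mu(\xi)$. The analogue of \eqref{eq:mult} for $\g_J$, applied to $x^\mu$, shows that $V_J(\wt x_X)$ occurs in $V_J(\mu)^*\otimes V_J(\mu)$. Using \eqref{eq:wt}, we obtain
\[
6b+2g_1+4g_2=(\wt x_X)(\xi)\le2\mu(\xi)=2k-4\ep_1(x^\mu).
\]
Since $x^\mu$ begins with $(-\theta)^{\ba}$, we have $\ep_1(x^\mu)\ge\ba$. By \eqref{eq:k}, the right side is then at most $4b+2z+2g_1+4g_2$. Hence $b\le z$.
\end{proof}

\begin{Thm}\label{thm:perfect}
For every $l\ge1$, the crystal $B_l$ is perfect of level $l$. If $\lambda$ is dominant integral of level $l$ and $\mu$ is its restriction to $\g_{I_0}$, then
\[
b_\lambda=x^\mu,\qquad \ep(b_\lambda)=\vp(b_\lambda)=\lambda .
\]
\end{Thm}

\begin{proof}
Condition (1) of Definition \ref{def:perfect} is Theorem \ref{thm:exist}, and (3) holds with $\lambda_0=l\theta$.

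Let $x\in B(k\theta)$. Since $\ep(x)(c)=\vp(x)(c)$, formula \eqref{eq:eps0} and Lemma \ref{lem:min}(1) give
\[
2\ep(x)(c)=2(l-k)+|s|+|t|+(\bar\ep(x)+\bar\vp(x))(\theta^\vee)\ge2l .
\]
If equality holds, then $w=0$, so $\bar\ep(x)(\theta^\vee)=\bar\vp(x)(\theta^\vee)=k$ and $x=x^\mu$ for some $\mu$. Conversely, if $k=\mu(\theta^\vee)\le l$, then Lemma \ref{lem:min} and \eqref{eq:eps0} give
\[
\ep(x^\mu)=\vp(x^\mu)=(l-k)\Lambda_0+\sum_{i\in I_0}\mu(h_i)\Lambda_i .
\]
Each dominant integral weight of level $l$ has this form for a unique $\mu$. This proves (4), (5) and the formula for $b_\lambda$.

It remains to prove (2). By Theorem \ref{thm:zero},
\begin{equation}\label{eq:uj}
\vp_0(u_j)=l-j,\qquad \ep_0(u_j)=l+j,\qquad \te_0u_j=u_{j-1}\quad(j\ge1).
\end{equation}
Each $I_0$-component of $B_l\otimes B_l$ contains a vector $u_j\otimes y$. The operator $\te_0$ acts on the right factor as long as $\ep_0(y)>l-j$. Once $\ep_0(y)\le l-j$, its next $j$ applications act on the left factor and give $\emptyset\otimes y$. This vector lies in the $I_0$-component of some $\emptyset\otimes u_k$. Finally, $\te_0^{\,k}$ acts on the right factor of $\emptyset\otimes u_k$ and gives $\emptyset\otimes\emptyset$.
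\end{proof}

\begin{Ex}\label{ex:ground}
In every type, $b_{l\Lambda_0}=\emptyset$ and $b_{\Lambda_1}=(-\theta)\,\theta$. In the small types, \eqref{eq:fold} gives
\[
b_\lambda=(-\theta)^{e}\,(\alpha-\theta)^{r}\,(-\alpha)^{r/2}\,\alpha^{r/2}\,(\theta-\alpha)^{r}\,\theta^{e}.
\]
Here $e=\lambda(h_1)$, while $r=\lambda(h_2)$ for $D_4^{(3)}$ and $r=\lambda(h_2)/3$ for $G_2^{(1)}$. These are the minimal vectors found in \cite{KMOY,MMO10}.
\end{Ex}

\section{Young wall model for the exceptional types}\label{sec:walls}

From now on, $\lambda$ is a dominant integral weight of level $l\ge1$.

\subsection{Young columns}

An \emph{$i$-block} is a unit cube of color $i$, which may be cut into slices parallel to its front face. The \emph{column pattern} consists of one pile of $i$-blocks for each $i\in I$. The piles stand side by side, have thickness $l$, and extend infinitely downward.

We record the upper surface of such a column by a step function
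\[
y:(0,l]\longrightarrow\bigoplus_{i\in I}\Z\alpha_i ,
\]
where the coefficient of $\alpha_i$ in $y(\tau)$ is the height of pile $i$ at depth $\tau$. The \emph{content} of the column is $\ct(y)=\int_0^ly(\tau)\,d\tau$. Its coefficient at $\alpha_i$, denoted by $|y|_i$, is the signed volume of pile $i$ measured from height $0$.

\begin{defn}
Let $x\in B(k\theta)\subset B_l$ and $n\in\Z$. Write $n=el+r$ with $0\le r<l$. Put $n(\tau)=e+1$ for $\tau\le r$ and $n(\tau)=e$ for $\tau>r$. The \emph{Young column} $x[n]$ is the column
\[
y(\tau)=n(\tau)\,\delta-\dot x(\tau),
\]
where $\dot x$ is the left derivative of the path $x$, extended by $0$ on $(k,l]$.
\end{defn}

Thus the $0$-blocks are laid row by row from front to back, and the word $x$ prescribes the heights of the other piles relative to pile $0$. The column determines $n$ and $x$, and
\begin{equation}\label{eq:ct}
\ct(x[n])=n\delta-\wt x,\qquad |x[n]|_0=n .
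\end{equation}
Here $\wt x$ is taken in the root lattice of $\g_{I_0}$.

\begin{defn}
To \emph{add an $i$-block} to $x[n]$ is to replace it by $(\tf_ix)[n+\delta_{i0}]$, provided that $\tf_ix\ne0$. The inverse operation is called \emph{removing an $i$-block}. The \emph{$i$-signature} of $x[n]$ consists of $\ep_i(x)$ signs $-$ followed by $\vp_i(x)$ signs $+$.
\end{defn}

By \eqref{eq:ct}, adding an $i$-block increases the content by exactly $\alpha_i$. For $i\ne0$, it places the slices of one block on pile $i$ and changes nothing else. Their position can be read from the heights, because $\dot x(\tau)(h_i)=-y(\tau)(h_i)$. For $i=0$, it places one block on pile $0$, and slices of the other colors may then slide within their own piles, as prescribed by \eqref{eq:rule} and Theorem \ref{thm:zero}. With these operations, the Young columns form the affinization of $B_l$.

\subsection{Young walls}

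The \emph{ground-state column} of weight $\lambda$ is $b_\lambda[0]$, where $b_\lambda$ is the folded segment \eqref{eq:fold}. Its content is $0$. The \emph{ground-state wall} is
\[
Y_\lambda=(\dots,b_\lambda[0],b_\lambda[0]).
\]

\begin{defn}\label{def:wall}
A \emph{Young wall} on $Y_\lambda$ is a sequence $Y=(\dots,y_1,y_0)$ of Young columns such that
\begin{enumerate}
\item $y_j$ is the ground-state column for all large $j$;
\item $|y_{j+1}|_0\le|y_j|_0$ for all $j\ge0$.
\end{enumerate}
\end{defn}

Condition (2) says that the pile of $0$-blocks in each column fits inside the one on its right.

\subsection{Energy function}

Let $H$ be the energy function of $B_l$ with $H(\emptyset\otimes\emptyset)=0$. It is constant on $I_0$-components, and each of these contains a vector $u_j\otimes x$. The following formula therefore determines it.

\begin{Thm}\label{thm:energy}
Let $0\le j\le l$ and $x\in B(k\theta)\subset B_l$. Let $s,t$ be the numbers \eqref{eq:st} attached to the core of $x$. Then
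\[
H(u_j\otimes x)=\max\bigl\{\,k-j,\ \ t_+,\ \ j-k+t_++(-s)_+\bigr\}.
\]
In particular, $H\ge0$ on $B_l\otimes B_l$.
\end{Thm}

\begin{proof}
Put $\eta=t_++(-s)_+$ and $N=j-k+\eta$. By \eqref{eq:eps0} and \eqref{eq:uj}, $N=\ep_0(x)-\vp_0(u_j)$. We follow the route to $\emptyset\otimes\emptyset$ used in the proof of Theorem \ref{thm:perfect}. Its last part gives $H(\emptyset\otimes x)=k$.

If $N\le0$, then $\te_0^{\,j}$ acts on the left factor, and so $H(u_j\otimes x)=k-j$. This agrees with the formula, since $k-j\ge\eta\ge t_+\ge0\ge N$.

Let $N>0$, and suppose that $\te_0^{\,N}x\in B(k'\theta)$. By the previous case,
\[
H(u_j\otimes x)=N+k'-j=\eta+(k'-k).
\]
By Lemma \ref{lem:rule}, $\te_0$ changes $(s,t)$ to $(s+1,t-1)$. It lowers $k$ by $1$ if $s<0$, raises $k$ by $1$ if $t\le0$, and preserves $k$ otherwise. Since $(-s)_+\le t_+$, we get
\[
k'-k=-\min\{N,(-s)_+\}+(N-t_+)_+=\max\{-N,\ -(-s)_+,\ N-\eta\}.
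\]
Adding $\eta$ gives the formula.
\end{proof}

Put $H_\lambda=H(b_\lambda\otimes b_\lambda)$. For a path $\mathbf x=\cdots\otimes x_1\otimes x_0$ in $\mathcal P(\lambda)$, define the finite sums
\[
n_j(\mathbf x)=\sum_{r\ge j}\bigl(H(x_{r+1}\otimes x_r)-H_\lambda\bigr)\qquad(j\ge0).
\]

\begin{Lem}\label{lem:height}
\begin{enumerate}
\item If $\tf_i$ acts on the factor $x_j$ of $\mathbf x$, then $n_r(\tf_i\mathbf x)=n_r(\mathbf x)+\delta_{i0}\delta_{rj}$ for all $r$.
\item $H_\lambda=0$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The signature rule gives $\vp_i(x_{j+1})\le\ep_i(x_j)$, and also $\vp_i(x_j)>\ep_i(x_{j-1})$ if $j>0$. So $\tf_i$ acts on the right factor of $x_{j+1}\otimes x_j$ and on the left factor of $x_j\otimes x_{j-1}$. The energies of these two pairs change by $\delta_{i0}$ and $-\delta_{i0}$, and no other energy changes.

(2) Every path is reached from the ground-state path by the operators $\tf_i$. So $n_0\ge0$ on $\mathcal P(\lambda)$ by (1). For the path $\cdots\otimes b_\lambda\otimes\emptyset^{\otimes N}$, this reads $H(b_\lambda\otimes\emptyset)-NH_\lambda\ge0$. Since $N\ge1$ is arbitrary, $H_\lambda\le0$. Theorem \ref{thm:energy} gives the opposite inequality.
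\end{proof}

\subsection{Reduced Young walls}

The \emph{affine energy} of a pair of Young columns is
\[
H^{\mathrm{aff}}(x[n]\otimes x'[n'])=H(x\otimes x')+n-n' .
\]

\begin{defn}
A Young wall $(\dots,y_1,y_0)$ is \emph{reduced} if $H^{\mathrm{aff}}(y_{j+1}\otimes y_j)=0$ for all $j\ge0$. We denote the set of reduced Young walls on $Y_\lambda$ by $\Y(\lambda)$.
\end{defn}

By Lemma \ref{lem:height}(2), the ground-state wall is reduced.

\begin{Prop}\label{prop:bij}
The map
\[
\Phi:\Y(\lambda)\to\mathcal P(\lambda),\qquad(\dots,x_1[n_1],x_0[n_0])\mapsto\cdots\otimes x_1\otimes x_0,
\]
is a bijection. The wall corresponding to $\mathbf x$ has $n_j=n_j(\mathbf x)$.
\end{Prop}

\begin{proof}
In a reduced wall, $n_j-n_{j+1}=H(x_{j+1}\otimes x_j)$ for all $j$, and $n_j=0$ for large $j$. Since $H_\lambda=0$, these equations have the unique solution $n_j=n_j(\mathbf x)$. It satisfies Definition \ref{def:wall}(2) because $H\ge0$.
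\end{proof}

\begin{Rmk}\label{rmk:compare}
For $l=1$ in the small types, $B_1$ and $H$ are the crystal and the energy function of \cite{FHKS}. Our reduced walls then correspond to theirs column by column, with blocks drawn in a different shape. At higher level there are two differences. First, adding a $0$-block may slide blocks of other colors within the same column. Second, we require containment between adjacent columns only for the $0$-blocks, and we make no claim about such containment for the other colors.
\end{Rmk}

\section{Young wall construction of the highest weight crystals}\label{sec:main}

Let $Y=(\dots,y_1,y_0)\in\Y(\lambda)$, and choose $N$ such that $y_j=b_\lambda[0]$ for $j\ge N$. Write down the $i$-signatures of $y_N,\dots,y_0$ in this order. Omit the signs $-$ of $y_N$, which are matched by the column on its left, and cancel adjacent pairs $(+,-)$ as long as possible. What remains is the \emph{$i$-signature of $Y$}. It does not depend on $N$, because $\ep(b_\lambda)=\vp(b_\lambda)$.

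The operator $\tilde F_i$ adds an $i$-block to the column carrying the leftmost remaining $+$. The operator $\tilde E_i$ removes an $i$-block from the column carrying the rightmost remaining $-$. The result is $0$ if the required sign is absent. Let $\ep_i(Y)$ and $\vp_i(Y)$ be the numbers of remaining signs $-$ and $+$, and put
\[
\wt(Y)=\lambda-\sum_{j\ge0}\ct(y_j)=\lambda-\sum_{i\in I}\Bigl(\sum_{j\ge0}|y_j|_i\Bigr)\alpha_i .
\]

\begin{Prop}\label{prop:closed}
The operators $\tilde E_i$ and $\tilde F_i$ map $\Y(\lambda)$ to $\Y(\lambda)\cup\{0\}$. They satisfy $\Phi\tilde E_i=\te_i\Phi$ and $\Phi\tilde F_i=\tf_i\Phi$, and $\Phi$ preserves $\ep_i$ and $\vp_i$.
\end{Prop}

\begin{proof}
The wall $Y$ and the path $\mathbf x=\Phi(Y)$ have the same $i$-signature. If it contains no $+$, then $\tilde F_iY=0$ and $\tf_i\mathbf x=0$. Otherwise $\tilde F_i$ and $\tf_i$ act at the same position $j$, and $\tilde F_i$ increases $n_j$ by $\delta_{i0}$. By Lemma \ref{lem:height}(1) and Proposition \ref{prop:bij}, the resulting sequence of columns is $\Phi^{-1}(\tf_i\mathbf x)$. For $\tilde E_i$, apply Lemma \ref{lem:height}(1) to the path $\te_i\mathbf x$.
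\end{proof}

\begin{Thm}\label{thm:main}
Let $\g$ be of type $G_2^{(1)}$, $D_4^{(3)}$, $F_4^{(1)}$, $E_6^{(2)}$, $E_6^{(1)}$, $E_7^{(1)}$ or $E_8^{(1)}$, and let $\lambda$ be any dominant integral weight of positive level. Then $\Y(\lambda)$ is a $U_q(\g)$-crystal, and there is an isomorphism of $U_q(\g)$-crystals
\[
\Y(\lambda)\stackrel{\sim}{\longrightarrow}B(\lambda)
\]
which sends $Y_\lambda$ to the highest weight vector. In particular, every reduced Young wall is built from $Y_\lambda$ by adding blocks, and each of its columns satisfies $|y_j|_i\ge0$ for all $i\in I$.
\end{Thm}

\begin{proof}
By Theorem \ref{thm:perfect}, we may apply Theorem \ref{thm:path} to $B_l$ and $\lambda$. Compose $\Phi$ with the resulting isomorphism $\mathcal P(\lambda)\cong B(\lambda)$. By Propositions \ref{prop:bij} and \ref{prop:closed}, we obtain a bijection $\Y(\lambda)\to B(\lambda)$ which commutes with the Kashiwara operators, preserves $\ep_i$ and $\vp_i$, and sends $Y_\lambda$ to the highest weight vector.

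It follows that every reduced wall has the form $Y=\tilde F_{i_1}\cdots\tilde F_{i_N}Y_\lambda$. Each $\tilde F_i$ increases the content of one column by $\alpha_i$. This proves the last assertion and shows that $\wt(Y)=\lambda-\alpha_{i_1}-\dots-\alpha_{i_N}$. This is also the affine weight of the image of $Y$ in $B(\lambda)$. Hence the bijection preserves affine weights and is an isomorphism of $U_q(\g)$-crystals.
\end{proof}

\begin{Ex}
Let $\lambda=\Lambda_1$, which has level $2$ in all seven types. The walls $Y_\lambda$, $\tilde F_1Y_\lambda$ and $\tilde F_0\tilde F_1Y_\lambda$ differ only in their rightmost columns, which are
\[
\bigl((-\theta)\,\theta\bigr)[0]\ \xrightarrow{\ 1\ }\ \bigl((-\theta)(\theta-\alpha)\bigr)[0]\ \xrightarrow{\ 0\ }\ \bigl((-\alpha)^{1/2}\alpha^{1/2}(\theta-\alpha)\bigr)[1].
\]
The middle column has core $(0,1,0,0,1\,;0,0)$ and $(s,t)=(1,0)$, so the second arrow is given by rule 2. For $G_2^{(1)}$, the heights of the piles $0,1,2$ are as follows.
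\[
\begin{array}{c|ccc}
\text{depth}&(0,\frac12]&(\frac12,1]&(1,2]\\ \hline
Y_\lambda&(0,2,3)&(0,2,3)&(0,-2,-3)\\
\tilde F_1Y_\lambda&(0,2,3)&(0,2,3)&(0,-1,-3)\\
\tilde F_0\tilde F_1Y_\lambda&(1,3,3)&(1,1,3)&(0,-1,-3)
\end{array}
\]
The first step places a $1$-block at the back. The second places a $0$-block at the front and slides half of a $1$-block forward.
\end{Ex}

\end{document}
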